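# A one-lemma proof of the invariance of sofic entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowen proved that any two countable generating partitions of finite Shannon entropy have the same sofic entropy. We prove this directly from his definition, using a single lemma: an application of Shannon's chain rule to a uniformly random model. The proof needs no inverse coding, no metric on models, no Stirling estimate and no auxiliary notion of entropy. The same argument shows that base entropy, finite or infinite, is an isomorphism invariant of Bernoulli shifts over sofic groups.

## 1. Introduction

**Theorem** (Bowen [1, Theorem 2.1]). *Let $G$ be a countable group with a sofic approximation $\Sigma$, acting by measure-preserving transformations on a probability space $(X,\mu)$. If $\alpha$ and $\beta$ are finite or countable generating partitions with $H(\alpha)+H(\beta)<\infty$, then $h(\Sigma,\alpha)=h(\Sigma,\beta)$.*

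We prove exactly this statement. The action need not be ergodic or free, and the common value may be $-\infty$.

### Earlier proofs

Bowen's proof [1, §§4–7] studies the space of partitions under the Rokhlin metric. He shows that the partitions combinatorially equivalent to one generator are dense among all generators, and that equivalent partitions have a common splitting. He then shows that entropy is upper semicontinuous and unchanged by splittings.

Kerr and Li [2] gave a second proof. They constructed an operator-algebraic invariant and identified it with Bowen's quantity.

The simplest proof we know of is Kerr's [3, Theorem 2.6]; see also [4]. It uses a different definition of entropy, involving two partitions, and approximates each generator in terms of the other. One approximation transports finite models. The other shows that Hamming-separated models stay separated. A volume estimate for Hamming balls then converts packing numbers into cardinalities. Graham and Pichot [5] give an abstract version of this two-way approximation argument.

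For finite generators, Kerr's definition is easily identified with Bowen's. For countable generators, a further comparison is needed ([3, §3], [2, §3]). The theories in [2, 3] also cover actions with no finite-entropy generator. These lie outside Bowen's theorem, and we do not define an entropy for them.

### What is new

The contribution is the proof. Write $h_F(b)$ for Bowen's $H(\Sigma,b:F)$, and $b^F=\bigvee_{f\in F}fb$. We show directly that a finite-entropy generator $\alpha$ satisfies

$$
h(\Sigma,\alpha)\le h_F(b)+H(\alpha\mid b^F) \tag{$*$}
$$

for every finite partition $b$ and every finite set $F\ni e$. The theorem then follows as in the classical Kolmogorov–Sinai argument. This removes three parts of the earlier proofs.

1. **The return trip.** Models are coded in one direction only, and we never construct an approximate inverse. In the proof of $h(\Sigma,\alpha)\le h(\Sigma,\beta)$, the fact that $\beta$ generates is used only on $X$, to make the last term of $(*)$ small.
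2. **The counting estimates.** There are no separated sets, Hamming balls or multinomial coefficients. One use of the chain rule replaces them.
3. **The separate treatment of countable partitions.** There is no count of labelings of small atoms, and no comparison between definitions. Even the existence of the limit in Bowen's definition is a special case of the one lemma.

The first two savings already apply to finite generators.

The ingredients have precedents. Transporting models by a local rule is standard; see [1, §7] and Austin [6, §4]. Bowen [1, Lemma 5.1] bounds the number of refinements of a model by a conditional entropy. Hayes [7, §2] develops such bounds into a theory of relative sofic entropy based on Kerr's definition, and $(*)$ is in the spirit of that theory. Passing to a uniformly random coordinate is the time-sharing device of information theory [8]. Our observation is that conditioning on a whole window of the coded model makes one such bound sufficient for the entire theorem.

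Section 2 recalls the definitions and three textbook facts. Section 3 is the complete proof. Section 4 treats Bernoulli shifts. No result about sofic entropy is assumed anywhere.

## 2. Definitions and textbook facts

Write $\Sigma=(\sigma_i:G\to\operatorname{Sym}(V_i))$, where $m_i=|V_i|\to\infty$. Two permutations agree at as many points as their inverses do. So soficity says that, for fixed $f,k\in G$, all but $o(m_i)$ points $v\in V_i$ satisfy

$$
\sigma_i(k)^{-1}\sigma_i(f)^{-1}v=\sigma_i(fk)^{-1}v, \tag{1}
$$

and also $\sigma_i(f)^{-1}v\ne\sigma_i(k)^{-1}v$ if $f\neq k$. Only (1) is used for the theorem.

A *window* is a finite subset of $G$ containing $e$. We treat a finite ordered partition of $X$ as a measurable map $a:X\to A$ to a finite set, allowing empty atoms. Likewise, an ordered partition of $V_i$ is a map $u:V_i\to A$. For a window $F$, put

$$
a^F(x)=\big(a(f^{-1}x)\big)_{f\in F},\qquad u^F(v)=\big(u(\sigma_i(f)^{-1}v)\big)_{f\in F}.
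$$

These are $A^F$-valued random variables, where $V_i$ carries the uniform measure. Identities on $X$ are understood modulo null sets.

For random variables $Y,Z$ with values in the same finite set, let $d(Y,Z)$ be the $\ell^1$ distance between their laws. Applying the same function to both does not increase $d$. If they are defined on the same space, then $d(Y,Z)\le 2\,\mathbb P(Y\ne Z)$.

### Bowen's definition

The set of *models* of $a$ is

$$
M_i(a,F,\varepsilon)=\{u\in A^{V_i}: d(u^F,a^F)\le\varepsilon\}.
$$

This is $\mathcal{AP}(\sigma_i,a:F,\varepsilon)$ in [1]. With $\log 0=-\infty$, set

$$
h_F(a,\varepsilon)=\limsup_{i\to\infty}\frac1{m_i}\log|M_i(a,F,\varepsilon)|,\qquad h_F(a)=\inf_{\varepsilon>0}h_F(a,\varepsilon).
$$

A *chain* of a partition $\alpha$ is a sequence of finite partitions $a_1\le a_2\le\cdots$ whose join is $\alpha$. For $H(\alpha)<\infty$,

$$
h(\Sigma,\alpha)=\inf_F\ \inf_{\text{chains }(a_n)}\ \lim_{n\to\infty}h_F(a_n).
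$$

We check in §3 that the limit exists. Enlarging $F$ can only decrease $h_F(a)$, so requiring $e\in F$ does not change the infimum.

### Textbook facts

We use the chain rule for Shannon entropy, the fact that conditioning reduces entropy, and their consequence $H(Y\mid W)\le H(Y\mid Z)+H(Z\mid W)$. A variable with at most $N$ values has entropy at most $\log N$. On fixed finite alphabets, $H(Y\mid Z)=H(Y,Z)-H(Z)$ is a continuous function of the joint law. See [8, Chapter 2].

Call an increasing sequence $(a_n)$ of finite partitions *generating* if their translates together generate the $\sigma$-algebra of $X$. Every chain of a generating partition is such a sequence.

**(F1)** *If $(a_n)$ is a chain of $\alpha$, then $H(a_n)\uparrow H(\alpha)$. Hence $H(\alpha\mid a_n)\to0$ when $H(\alpha)<\infty$.*

This is monotone convergence for the information functions.

**(F2)** *Let $(a_n)$ be generating, $b:X\to B$ finite, and $\delta>0$. There are a window $K$ and a map $c:X\to B$ such that $\mu(b\ne c)<\delta$ and $c$ is a function of $a_n^K$ for all large $n$.*

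Indeed, the sets determined by some $a_n^K$ form a generating algebra, which is therefore dense in measure. Approximate each atom $b^{-1}(j)$ by a set $C_j$ in this algebra. Let $c(x)$ be the first $j$ with $x\in C_j$, or a fixed letter if there is none.

**(F3)** *Let $(a_n)$ be generating, $H(\gamma)<\infty$, and $\eta>0$. Then $H(\gamma\mid a_n^F)<\eta$ for all sufficiently large $n$ and $F$.*

Use (F1) to choose a finite $b$ with $H(\gamma\mid b)<\eta/2$. Then use (F2) and continuity to choose $c$ with $H(b\mid c)<\eta/2$. For $F\supseteq K$ and large $n$, we have $H(\gamma\mid a_n^F)\le H(\gamma\mid c)<\eta$.

## 3. The proof

**Lemma.** *Let $F,K$ be windows, let $a:X\to A$ and $c:X\to B$ be finite partitions, and suppose that $c=\phi\circ a^K$ for some $\phi:A^K\to B$. Then*

$$
h_{FK}(a)\le h_F(c)+H(a\mid c^F).
$$

*Proof.* Code each $u\in A^{V_i}$ by the same rule, setting $\tilde u=\phi\circ u^K\in B^{V_i}$. Define $\Psi:A^{FK}\to A\times B^F$ by

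$$
\Psi(p)=\Big(p_e,\ \big(\phi((p_{fk})_{k\in K})\big)_{f\in F}\Big).
$$

Then $(a,c^F)=\Psi\circ a^{FK}$. Similarly, $(u,\tilde u^F)=\Psi\circ u^{FK}$ at every $v$ that satisfies (1) for all $f\in F$ and $k\in K$. (The case $f=k=e$ gives $\sigma_i(e)^{-1}v=v$.) The exceptional set has size $o(m_i)$ and does not depend on $u$.

Fix $\delta>0$. It follows that, for all large $i$,

$$
d\big((u,\tilde u^F),(a,c^F)\big)\le2\delta\qquad\text{for every }u\in M:=M_i(a,FK,\delta). \tag{2}
$$

In particular, $\tilde u\in M':=M_i(c,F,2\delta)$ for every $u\in M$.

Suppose $M\ne\emptyset$. Choose $U\in M$ and $\mathbf v\in V_i$ uniformly and independently. Then

$$
\begin{aligned}
\log|M|&=H(\tilde U)+H(U\mid\tilde U)\\
&\le\log|M'|+\sum_{v\in V_i}H\big(U(v)\mid\tilde U^F(v)\big)\\
&=\log|M'|+m_i\,H\big(U(\mathbf v)\mid\tilde U^F(\mathbf v),\mathbf v\big)\\
&\le\log|M'|+m_i\,H\big(U(\mathbf v)\mid\tilde U^F(\mathbf v)\big).
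\end{aligned}
$$

The law of $(U(\mathbf v),\tilde U^F(\mathbf v))$ is the average over $u\in M$ of the laws of $(u,\tilde u^F)$. By (2), it lies within $2\delta$ of the law of $(a,c^F)$. Continuity of conditional entropy on $A\times B^F$ therefore gives

$$
\log|M|\le\log|M'|+m_i\big(H(a\mid c^F)+\omega(\delta)\big),
$$

where $\omega(\delta)$ is independent of $i$ and tends to $0$ with $\delta$. This inequality also holds when $M=\emptyset$. Divide by $m_i$, take the limsup in $i$, and let $\delta\to0$. ∎

**The definition makes sense.** Taking $K=\{e\}$ and using $H(a\mid c^F)\le H(a\mid c)$ gives

$$
h_F(a)-H(a)\le h_F(c)-H(c)\qquad\text{whenever }c\le a. \tag{3}
$$

So $h_F(a_n)-H(a_n)$ is nonincreasing along a chain, and by (F1) the limit $\lim_n h_F(a_n)$ exists in $[-\infty,\infty)$. Applied in both directions, (3) shows that labels and null atoms do not affect $h_F$. A chain of a finite partition is eventually constant, so for finite $\alpha$ the definition reduces to $\inf_Fh_F(\alpha)$, as in [1].

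**Proof of the theorem.** Fix a chain $(a_n)$ of $\alpha$, a finite partition $b:X\to B$, a window $F$, and $\varepsilon>0$.

Since $\mu(b^F\ne c^F)\le|F|\,\mu(b\ne c)$, fact (F2) and continuity provide a window $K$ and a map $c:X\to B$, which is a function of $a_n^K$ for all large $n$, such that

$$
d(b^F,c^F)<\varepsilon/2,\qquad H(b^F\mid c^F)<\varepsilon .
$$

The first inequality gives $M_i(c,F,\varepsilon/2)\subseteq M_i(b,F,\varepsilon)$, so $h_F(c)\le h_F(b,\varepsilon)$. The second gives $H(a_n\mid c^F)\le H(a_n\mid b^F)+\varepsilon$. By the Lemma,

$$
h_{FK}(a_n)\le h_F(b,\varepsilon)+H(a_n\mid b^F)+\varepsilon\qquad\text{for all large }n. \tag{4}
$$

The window $FK$ does not depend on $n$, so the limit of the left side is at least $h(\Sigma,\alpha)$. Also $H(a_n\mid b^F)\le H(\alpha\mid b^F)$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves

$$
h(\Sigma,\alpha)\le h_F(b)+H(\alpha\mid b^F). \tag{$*$}
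$$

Now let $(b_n)$ be any chain of $\beta$, let $E$ be any window, and let $\eta>0$. By (F3) there is a window $F\supseteq E$ with $H(\alpha\mid b_n^F)<\eta$ for all large $n$. For these $n$, inequality $(*)$ gives

$$
h(\Sigma,\alpha)\le h_F(b_n)+\eta\le h_E(b_n)+\eta .
$$

Let $n\to\infty$ and $\eta\to0$, then take the infimum over chains $(b_n)$ and windows $E$. This yields $h(\Sigma,\alpha)\le h(\Sigma,\beta)$. Exchanging $\alpha$ and $\beta$ completes the proof. ∎

## 4. Bernoulli shifts

This section is not needed for the theorem. It shows that the principal application also follows quickly, including the case of infinite base entropy.

For a standard probability space $(L,\lambda)$, let

$$
H(\lambda)=\int-\log\lambda(\{l\})\,d\lambda(l)\in[0,\infty].
$$

The group $G$ acts on $(L^G,\lambda^G)$ by $(gx)(f)=x(g^{-1}f)$.

**Corollary.** *Let $G$ be a countable group with a sofic approximation $\Sigma$.*

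1. *If $H(\lambda)<\infty$, the sofic entropy of $(L^G,\lambda^G)$ is $H(\lambda)$.*
2. *Every countable generating partition $\beta$ of $(L^G,\lambda^G)$ satisfies $H(\beta)\ge H(\lambda)$, even if $H(\lambda)=\infty$.*
3. *Isomorphic Bernoulli shifts over $G$ have the same base entropy.*

The finite-entropy statements are due to Bowen [1]. He obtained the infinite-entropy statements under extra hypotheses on $G$, which Kerr and Li [9] removed. The second-moment argument below is Bowen's [1, §8].

*Proof.* Let $a:L^G\to A$ be a finite partition depending only on $x(e)$. We claim that $h_F(a)=H(a)$ for every window $F$. The upper bound is (3) with $c$ the one-atom partition.

For the lower bound, let $U\in A^{V_i}$ have independent coordinates, each distributed as $a$. Fix $p\in A^F$ and consider the indicators of the events $\{U^F(v)=p\}$, for $v\in V_i$. All but $o(m_i)$ of them have mean $\mu(a^F=p)$, because the points $\sigma_i(f)^{-1}v$, $f\in F$, are distinct for all but $o(m_i)$ choices of $v$. Each indicator is correlated with at most $|F|^2$ of the indicators, so their average has variance at most $|F|^2/m_i$.

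Put $M_i=M_i(a,F,\varepsilon)$. Chebyshev's inequality now gives $\mathbb P(U\notin M_i)\to0$. Conditioning on whether $U\in M_i$, we obtain

$$
m_iH(a)=H(U)\le\log2+\log|M_i|+\mathbb P(U\notin M_i)\,m_i\log|A|.
$$

Dividing by $m_i$ proves the claim. Part 1 follows from the claim and (F1), applied to the partition by the value of $x(e)$.

For part 2, take increasing finite partitions of $L$ that generate its Borel $\sigma$-algebra. Let $a_n$ be their pullbacks under $x\mapsto x(e)$. Then $(a_n)$ is generating, and $H(a_n)\uparrow H(\lambda)$ by monotone convergence.

The derivation of (4) used only that $(a_n)$ is generating. So by the claim, for every finite partition $b$, window $F$ and $\varepsilon>0$,

$$
H(a_n)-H(a_n\mid b^F)\le h_F(b,\varepsilon)+\varepsilon
$$

for all large $n$. The left side equals $H(b^F)-H(b^F\mid a_n)$, which is nondecreasing in $n$. Hence the inequality holds for every $n$. Letting $\varepsilon\to0$ and using $h_F(b)\le H(b)$ gives

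$$
H(a_n)\le H(b)+H(a_n\mid b^F).
$$

Fix $n$, let $b$ run through a chain of $\beta$, and let $F$ increase to $G$. By (F3), $H(a_n)\le H(\beta)$. Letting $n\to\infty$ proves part 2.

For part 3, suppose the shifts with bases $\lambda$ and $\lambda'$ are isomorphic. If $H(\lambda')<\infty$, the first shift has a generating partition of entropy $H(\lambda')$, so $H(\lambda)\le H(\lambda')$ by part 2. This inequality is trivial if $H(\lambda')=\infty$. By symmetry, $H(\lambda)=H(\lambda')$. ∎
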